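\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Optimal growth of cobounding constants for band semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tp}{\otimes}
\newcommand{\face}{\partial}
\newcommand{\et}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spr}{\operatorname{sp}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Choi, Gourdeau and White proved that $\ell^1(S)$ is simplicially trivial for every band $S$. We obtain a quantitative form of their theorem which is sharp up to a polynomial factor. Every simplicial $n$-cocycle of norm one has a primitive, given by a closed formula, of norm less than $3\cdot 2^{n-1}$. Conversely, for each $n\geq4$ there is a finite band with an $n$-cocycle of norm one, all of whose primitives have norm at least $2^n/(51n^{5/2})$. For cyclic coboundaries we prove the same lower bound, and an upper bound of $n^24^n$. The examples are built from the $k$-large simplicial complexes of Januszkiewicz and \'Swi\c{a}tkowski.
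\end{abstract}

\maketitle

\section{Introduction}

A vanishing theorem for the cohomology of a Banach algebra always contains an estimate, since by the open mapping theorem each cocycle then has a primitive of comparable norm. For semigroup algebras this estimate is often the main difficulty. Choi showed that the simplicial cohomology of $\ell^1(S)$ vanishes in positive degrees when $S$ is a semilattice~\cite{Ch1} or a normal band~\cite{Ch2}. Choi, Gourdeau and White~\cite{CGW} extended this to all bands, and also determined the cyclic cohomology. (For related work on Rees semigroups, see~\cite{GGW}.)

These proofs leave the size of the constants undetermined. The homotopies of \cite{Ch1,Ch2} are recursive. The argument of~\cite{CGW} applies on the order of $n^6$ successive corrections to a cyclic $n$-cocycle, and reaches simplicial cohomology through the Connes--Tzygan sequence. Its concluding section points out that no reasonable formula for cobounding a simplicial cocycle was available, even for semilattices.

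In this paper we give such a formula, and prove that its size is essentially the least possible. We shall show the following:
\begin{itemize}
\item[--] for every band $S$ and $n\geq1$, each simplicial $n$-cocycle $\psi$ on $\ell^1(S)$ has an explicit primitive of norm at most $(3\cdot2^{n-1}-1)\norm\psi$ (Theorem~\ref{t:upper});
\item[--] each cyclic $n$-cocycle $\psi$ has, after subtraction of a cocycle coming from a trace, a cyclic primitive of norm at most $n^24^n\norm\psi$ (Theorem~\ref{t:cyclic});
\item[--] for each $n\geq4$ there are a finite band and a non-zero cyclic $n$-coboundary $\psi$, every primitive of which has norm at least $2^n\norm\psi/(51n^{5/2})$ (Theorem~\ref{t:lower}).
\end{itemize}
Thus the best constant in the simplicial vanishing theorem of~\cite{CGW} is $2^{n+O(\log n)}$. The lower bound concerns a single cocycle, so it applies to every method of cobounding, whether linear or not.

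The upper bounds rest on the identity $(uv)(vw)=uvw$, which lets neighbouring entries of a tensor overlap. Our formula is a sum over lattice paths, in the manner of the Eilenberg--Mac\,Lane homotopy for the Eilenberg--Zilber theorem (see \cite{EM,GR}). Its last step uses the splitting map for a rectangular band from \cite{Ch2,CGW}. For cyclic cochains we replace the sum by an integral of Whitney forms~\cite{Wh}.

For the lower bound, we construct a cycle in which two lists of $r_1$ and $r_2$ letters are antisymmetrized separately, at a cost of $r_1!\,r_2!$ terms. A determinant then detects that any filling must shuffle the lists together, at a cost of about $(r_1+r_2)!$ terms. It is natural to try simply summing these determinants over the support of the cycle, but we have no useful bound on that sum. We therefore take the support from a negatively curved complex of Januszkiewicz and \'Swi\c{a}tkowski~\cite{JS}, and correct the sum by a coboundary.

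\begin{rem}
The use of negative curvature to make a volume cocycle bounded is familiar from the work of Gromov and Thurston; see~\cite{Gr}. Here a bound exponential in the dimension could destroy the result, so the correction has to be made explicitly.
\end{rem}

\section{Notation and preliminaries}

\subsection{Cohomology}
Our conventions agree with those of~\cite{CGW}. Let $S$ be a semigroup. A \emph{tensor of degree $n$} means an elementary tensor $\et=x_1\tp\cdots\tp x_{n+1}$ with all entries in $S$. The space of $n$-chains on $\ell^1(S)$ is $\ell^1(S^{n+1})$, and an \emph{$n$-cochain} is a bounded function on the tensors of degree $n$, with the supremum norm. The boundary operator is $d=\sum_{l=0}^n(-1)^l\face_l$, where
\[
\face_0\et=x_2\tp\cdots\tp x_n\tp x_{n+1}x_1,\qquad
\face_l\et=x_1\tp\cdots\tp x_lx_{l+1}\tp\cdots\tp x_{n+1}\quad(l\geq1).
\]
Its adjoint is denoted by $\delta$. A \emph{primitive} of $\psi$ is a cochain $\chi$ with $\delta\chi=\psi$.

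We picture the entries of $\et$ on a circle, separated by \emph{gaps} numbered $0,\dots,n$, with gap $l$ just before $x_{l+1}$. The face map $\face_l$ removes gap $l$ and keeps the other gaps in order.

An $n$-cochain is \emph{cyclic} if rotating the entries by one place multiplies its value by $(-1)^n$. The cyclic cochains form a subcomplex. For a bounded trace $\tau$ we put $\tau^{(n)}(\et)=\tau(x_1\cdots x_{n+1})$, which is a cyclic cocycle when $n$ is even.

\begin{dfn}
For $n\geq1$, the \emph{cobounding constant} $\kappa_n(S)$ is the infimum of those $C$ such that every $n$-cocycle $\psi$ has a primitive of norm at most $C\norm\psi$.
\end{dfn}

This is the analogue of the vanishing modulus used in bounded cohomology~\cite{MN}.

\subsection{Band semigroups}
A \emph{band} is a semigroup in which $x^2=x$ for all $x$. By the structure theorem \cite[\S4.4]{Ho}, a band is a disjoint union of subsemigroups $S_\alpha$, indexed by a semilattice, with $S_\alpha S_\beta\subseteq S_{\alpha\beta}$. These \emph{components} are rectangular bands, so that
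\begin{equation}\label{eq:rect}
xyz=xz\qquad(x,y,z\in S_\alpha).
\end{equation}
An entry of a tensor is \emph{minimal} if it lies in the same component as the product of all the entries.

\subsection{Graphs and simplicial complexes}
A simplicial complex is \emph{flag} if every clique of its $1$-skeleton spans a simplex. A flag complex is \emph{$k$-large} if its $1$-skeleton has no induced cycle of length $4,\dots,k-1$.

\begin{thm}[Januszkiewicz--\'Swi\c{a}tkowski {\cite[\S19]{JS}}]\label{t:JS}
Let $m,g\geq2$ and $k\geq6$. There is a finite $k$-large complex of dimension $m-1$ whose vertices are partitioned into $m$ classes, with no edge inside a class, and in which every $(m-2)$-simplex is a face of exactly $g$ simplices of dimension $m-1$.
\end{thm}

In the language of~\cite{JS}, this is a finite $k$-large development of a simplex of groups, with the trivial group on the simplex itself and a group of order $g$ on each face of codimension one. See also the summary in \cite[\S2]{Os}.

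We need two standard facts. First, a graph with no induced cycle of length at least $4$ has at most as many maximal cliques as vertices~\cite{FG}. Second, a square matrix has determinant $0$ or $\pm1$ if each row contains at most one $1$, at most one $-1$, and otherwise zeros. Taking differences of adjacent columns, we get the same conclusion for a matrix of zeros and ones in which the ones of each row are consecutive.

\section{Cobounding with overlapping words}

Throughout this section $S$ is an arbitrary band.

\subsection{Tensors indexed by lattice points}
Let $\et=x_1\tp\cdots\tp x_m$. Extend the entries periodically by $x_{l+m}=x_l$, and for integers $p<q$ put $w(p,q)=x_{p+1}\cdots x_q$. Order $\mathbb Z^2$ coordinatewise. A sequence of points $Q_l=(p_l,q_l)$ with $p_l\leq q_l$ is \emph{admissible} if
\[
Q_0<Q_1<\dots<Q_k<Q_0+(m,m).
\]
For such a sequence we define
\[
\langle Q_0,\dots,Q_k\rangle_\et=w(p_0,q_1)\tp w(p_1,q_2)\tp\cdots\tp w(p_k,q_0+m).
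\]
None of these words is empty, since $p_{l-1}=q_l$ would force $Q_{l-1}=Q_l$.

\begin{lem}\label{l:points}\
\begin{enumerate}
\item Applying $\face_l$ to $\langle Q_0,\dots,Q_k\rangle_\et$ has the effect of omitting $Q_l$.
\item Replacing the sequence by $(Q_1,\dots,Q_k,Q_0+(m,m))$ rotates the tensor by one place.
\item Suppose that no coordinate in the sequence is congruent to $l$ modulo $m$. Then the tensor equals the corresponding one for $\face_l\et$, once the integers not congruent to $l$ are renumbered consecutively.
\end{enumerate}
\end{lem}

\begin{proof}
Adjacent entries $w(p_{l-1},q_l)$ and $w(p_l,q_{l+1})$ overlap in the possibly empty word $x_{p_l+1}\cdots x_{q_l}$. Since this word is idempotent, their product is $w(p_{l-1},q_{l+1})$. This proves (i); the other parts follow from the definition.
\end{proof}

\subsection{A closed formula}
Let $\et$ have degree $n=m-1$. For $0\leq s,t\leq n$ put
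\[
O_s=(s,s),\qquad P_{s,t}=(s,m+t).
\]
For $0\leq i\leq j\leq n$, let $[j,n]\times[0,i]$ denote the shuffle product. This is the signed sum of all paths from $P_{j,0}$ to $P_{n,i}$ in which each step increases one index by one. The sign is that of the shuffle, taken relative to the path which performs all steps in the first index first. Writing $*$ for concatenation, define
\begin{align*}
T_{ij}(\et)&=\big\langle(O_i,\dots,O_j)*([j,n]\times[0,i])\big\rangle_\et\,,\\
H(\et)&=\sum_{0\leq i\leq j\leq n}(-1)^{ni+j+1}\,T_{ij}(\et),\\
\Phi(\et)&=\sum_{i=0}^n(-1)^{(n+1)i}\big\langle[i,n]\times[0,i]\big\rangle_\et\,.
\end{align*}
All the sequences here are admissible. The number of tensors in $\Phi(\et)$ is $2^n$, and the number in $H(\et)$ is $\sum_{i\leq j}\binom{n-j+i}{i}=2^{n+1}-1$.

\begin{eg}
In degree one,
\begin{align*}
H(a\tp b)&=a\tp b\tp b-ab\tp ab\tp b-b\tp ba\tp ba,\\
\Phi(a\tp b)&=ab\tp bab+ba\tp bab.
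\end{align*}
\end{eg}

\begin{prop}\label{p:homotopy}
$dH+Hd=I-\Phi$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:points}(i) and the Leibniz rule for the shuffle product, $dT_{ij}(\et)$ is the sum of the terms obtained as follows:
\begin{itemize}
\item[(a)] omit $O_k$, where $i\leq k\leq j$, with sign $(-1)^{k-i}$;
\item[(b)] if $j<n$, omit an index $k$ from $[j,n]$, with sign $(-1)^{k-i+1}$;
\item[(c)] if $i>0$, omit an index $k$ from $[0,i]$, with sign $(-1)^{n+k-i+1}$.
\end{itemize}
When $(i,j)=(0,n)$ there is one more term, obtained by omitting the single point $P_{n,0}$. It contributes $\et$ to $dH(\et)$. The terms (a) with $i=j$ contribute $-\Phi(\et)$.

Let $i<j$. In $dH(\et)$, term (a) of $T_{ij}$ with $k=i$ cancels term (c) of $T_{i+1,j}$ with $k=i+1$. Likewise, term (a) of $T_{ij}$ with $k=j$ cancels term (b) of $T_{i,j-1}$ with $k=j-1$.

There remains one term for each triple $(i,j,k)$ with $i\leq j$ and $k\notin\{i,j\}$. By Lemma~\ref{l:points}(iii), and with $\epsilon=(-1)^{(n-1)i+j+k}$, it is
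\[
(-1)^n\epsilon\,T_{i-1,j-1}(\face_k\et),\qquad
-\epsilon\,T_{i,j-1}(\face_k\et),\qquad\text{or}\qquad
\epsilon\,T_{ij}(\face_k\et),
\]
according as $k<i$, $i<k<j$ or $j<k$. These are exactly the terms of $-Hd(\et)$.
\end{proof}

Every tensor in $\Phi(\et)$ has last entry $w(n,2m)=x_mx_1\cdots x_m$, which is minimal. The tensors with minimal last entry span a subcomplex. Fix an element $e_\alpha$ of each component, and define on this subcomplex
\[
c(y_1\tp\cdots\tp y_n\tp y)=e_\alpha y\tp y_1\tp\cdots\tp y_n\tp ye_\alpha\qquad(y\in S_\alpha).
\]
By \eqref{eq:rect} we have $ye_\alpha y=y$, $yy_1e_\alpha=y(yy_1)e_\alpha=ye_\alpha$ and $e_\alpha y_ny=e_\alpha(y_ny)y=e_\alpha y$. Hence $\face_0c=I$ and $\face_{l+1}c=c\face_l$, so that $dc+cd=I$ in positive degrees.

\begin{thm}\label{t:upper}
The operator $h=H+c\Phi$ satisfies $dh+hd=I$ in positive degrees. If $\psi$ is an $n$-cocycle on $\ell^1(S)$ with $n\geq1$, then $\psi\circ h$ is a primitive of $\psi$, and
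\[
\norm{\psi\circ h}\leq(3\cdot2^{n-1}-1)\norm\psi.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{p:homotopy}, $\Phi$ commutes with $d$. So $dh+hd=I-\Phi+(dc+cd)\Phi=I$. In degree $n-1$, the operator $h$ sends a tensor to a signed sum of $(2^n-1)+2^{n-1}$ tensors.
\end{proof}

\subsection{Cyclic primitives}
The operator $H$ singles out one entry of the tensor, and we now need a homotopy which commutes with rotation. We shall use the following form of \cite[Proposition~3.4]{CGW}. \emph{If $\psi$ is a cyclic $n$-cocycle with $n\geq1$, there are a bounded trace $\tau$, zero when $n$ is odd, and a cyclic cochain $\chi_0$ with $\norm{\chi_0}\leq2n^3\norm\psi$, such that $\psi=\tau^{(n)}+\delta\chi_0$ on all tensors whose entries lie in a single component.} The bound is the one obtained in the proof given there from \cite[Theorem~3.1]{CGW}; see also~\cite{Ch3}.

\begin{thm}\label{t:cyclic}
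Let $\psi$ be a cyclic $n$-cocycle on $\ell^1(S)$, with $n\geq1$. Then $\tau(x)=\psi(x\tp\cdots\tp x)$ defines a trace, zero when $n$ is odd, and $\psi=\tau^{(n)}+\delta\chi$ for a cyclic cochain $\chi$ with $\norm\chi\leq n^24^n\norm\psi$.
\end{thm}

\begin{proof}
Let $\et$ have $m$ entries. Let $\mathcal P$ be the simplicial complex whose vertices are the orbits of points $(p,q)$, $p\leq q$, under translation by $(m,m)$. A finite set of orbits is a simplex if their union is totally ordered. By Lemma~\ref{l:points}(i),(ii), the numbers $\psi(\langle Q_0,\dots,Q_n\rangle_\et)$ define an alternating cocycle on $\mathcal P$. In barycentric coordinates $\mu_Q$, its Whitney form is
\[
\omega_\et=n!\sum\psi(\langle Q_0,\dots,Q_n\rangle_\et)\sum_{l=0}^n(-1)^l\mu_{Q_l}\,
\mathrm d\mu_{Q_0}\wedge\dots\wedge\widehat{\mathrm d\mu_{Q_l}}\wedge\dots\wedge\mathrm d\mu_{Q_n},
\]
where the first sum runs over the $n$-simplices of $\mathcal P$. This form is closed, and its integral over each $n$-simplex is the value of the cocycle there~\cite{Wh}.

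Given $t=(t_0,\dots,t_{m-1})$ in the standard simplex $\Delta^{m-1}$, divide the real line into consecutive intervals $I_p=[u_p,u_{p+1}]$ of length $t_{p\bmod m}$, with $u_0=0$. For $0\leq\theta\leq1$, let $\mu_{(p,q)}$ be the length of $(I_p+\theta)\cap I_q$. The points of positive weight satisfy $p\leq q$ and are totally ordered, and the weights of their orbits sum to $1$. So we have a continuous, piecewise affine map $\Gamma:[0,1]\times\Delta^{m-1}\to\abs{\mathcal P}$. For $\et$ of degree $n-1$, put
\[
\chi_1(\et)=\int_{[0,1]\times\Delta^{n-1}}\Gamma^*\omega_\et\,.
\]
Rotating $\et$ amounts to permuting the coordinates of $\Delta^{n-1}$ cyclically, so $\chi_1$ is cyclic.

To estimate $\chi_1$, use coordinates $(\theta,u_1,\dots,u_{n-1})$, in which the domain has volume $1/(n-1)!$. Near a generic point there are $2n$ non-zero weights. Each is the distance between two consecutive points among the $u_p$ and $u_p+\theta$, so its differential is $\mathrm du_p-\mathrm du_q+\epsilon\,\mathrm d\theta$ with $\epsilon\in\{0,\pm1\}$. Expanding along the $\theta$-column, we see that the determinant of any $n$ of these differentials has modulus at most $n$. Therefore
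\[
\norm{\chi_1}\leq n^2\binom{2n}{n+1}\norm\psi\leq\tfrac12n^24^n\norm\psi.
\]

Now let $\et$ have degree $n$, so that $m=n+1$. At $\theta=0$ and $\theta=1$, the map $\Gamma$ parametrizes the simplices which represent $\et$ and
\[
\Psi(\et)=\langle(0,m),(1,m+1),\dots,(n,m+n)\rangle_\et
\]
respectively. On the face $t_l=0$ the construction restricts to the one for $\face_l\et$, by Lemma~\ref{l:points}(iii). Stokes' theorem thus gives $\psi=\psi\circ\Psi-\delta\chi_1$.

The map $\Psi$, defined by the same formula in every degree, commutes with faces and rotations. The entries of $\Psi(\et)$ lie in a single component, and their product is $x_1\cdots x_m$. With $\tau$ and $\chi_0$ as in the result quoted above, we obtain $\psi\circ\Psi=\tau^{(n)}+\delta(\chi_0\circ\Psi)$. Take $\chi=\chi_0\circ\Psi-\chi_1$; the bound follows since $2n^3\leq\frac12n^24^n$.

Finally, a cyclic cochain of odd degree vanishes on $x\tp\cdots\tp x$. It follows that $\delta\chi$ vanishes there for either parity of $n$, and this identifies $\tau$.
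\end{proof}

\section{A cycle which is hard to fill}\label{s:example}

Fix $n\geq4$, and put $r=n-2$, $r_1=\lfloor r/2\rfloor$ and $r_2=r-r_1$. The construction also depends on an integer $R\geq4$, which will eventually be large. Put $R'=r(r+1)R$.

\subsection{The band and the cycle}
Apply Theorem~\ref{t:JS} with $m=2r$, $g=2r+1$ and $k=2R'$. Call the resulting complex $X$, and call its vertex classes $A_1,B_1,\dots,A_r,B_r$. Let $G_v$ be the bipartite graph induced on $A_v\cup B_v$. A shortest cycle in $G_v$ is induced, so $G_v$ has girth at least $2R'$.

Let $\Omega$ be the set of simplices of $X$ with $2r$ vertices. We write $\sigma\in\Omega$ as $(e_1,\dots,e_r)$, where $e_v=\{a_v,b_v\}$ is an edge of $G_v$ with $a_v\in A_v$ and $b_v\in B_v$. The complex has $2r\abs\Omega/(2r+1)$ faces of codimension one. Since this is less than $\abs\Omega$, there is a non-zero vector $\zeta\in\mathbb R^\Omega$ with
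\begin{equation}\label{eq:zeta}
\sum_{\sigma\supset\rho}\zeta_\sigma=0\qquad\text{for every face $\rho$ of codimension one.}
\end{equation}

Order the vertices of $G_v$ by putting $a<b$ when $a\in A_v$ and $b\in B_v$ are adjacent. Form the product posets
\[
Y_1=G_1\times\dots\times G_{r_1},\qquad Y_2=G_{r_1+1}\times\dots\times G_r.
\]
Let $\widehat Y_i$ be $Y_i$ with a new least element $\bot$ and a new greatest element $\top$. For $u,y\in Y_i$, obtain $u\uparrow y$ from $u$ by changing $u_v$ to $y_v$ whenever $u_v<y_v$. Obtain $u\downarrow y$ by making this change whenever $u_v>y_v$. We write $i'=3-i$.

An \emph{arrow of type $ii$} is a pair $(y,y')$ with $y<y'$ in $Y_i$. An \emph{arrow of type $ii'$}, also called a \emph{crossing arrow}, is any pair $(y,y')\in Y_i\times Y_{i'}$. Each arrow $\gamma=(y,y')$ acts on the right and on the left of $\widehat Y_i$. We always have $\top\cdot\gamma=\top$ and $\gamma\cdot\bot=\bot$. The other values are as follows, where $u\in Y_i$.
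\[
\begin{array}{c|cc|cc}
\text{type of }\gamma&\bot\cdot\gamma&u\cdot\gamma&\gamma\cdot\top&\gamma\cdot u\\ \hline
i'i'&\bot&u&\top&u\\
i'i&y'&u\uparrow y'&\bot&\bot\\
ii&\top&u\uparrow y'&\bot&u\downarrow y\\
ii'&\top&\top&y&u\downarrow y
\end{array}
\]
Let $S$ be the semigroup of non-empty words in the arrows, two words being identified if they agree in all four actions. Consecutive arrows in a word need not have matching endpoints. The class of $(y,y')$ is written $[y,y']$.

\begin{lem}\label{l:band}\
\begin{enumerate}
\item $S$ is a finite band.
\item Whether a word contains an arrow of type $ii'$ depends only on its class in $S$. The words containing both types of crossing arrow represent a zero element of $S$.
\item If $(y,y')$ and $(y',y'')$ are arrows, not both crossing, then $[y,y'][y',y'']=[y,y'']$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the right actions, the left ones being dual. For $u\in\widehat Y_i$ we have $u\cdot\gamma\geq u$, and $\gamma$ fixes every element greater than or equal to $u\cdot\gamma$. Hence $u\cdot w$ is fixed by each letter of the word $w$, which proves (i). A word containing an arrow of type $ii'$ sends all of $\widehat Y_i$ to $\top$, while any other word maps $Y_i$ into itself. This gives (ii). Part (iii) can be read from the table, because $y'\leq y''$ implies $y'\uparrow y''=y''$ and $(u\uparrow y')\uparrow y''=u\uparrow y''$.
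\end{proof}

Let $\sigma\in\Omega$, and let $\pi$ be a permutation of $\{1,\dots,r\}$ which preserves $\{1,\dots,r_1\}$. Starting from $(a_1,\dots,a_{r_1})$ and $(a_{r_1+1},\dots,a_r)$, raise the coordinates from $a_v$ to $b_v$ one at a time, in the order given by $\pi$. This produces chains $y_0<\dots<y_{r_1}$ in $Y_1$ and $y_{r_1+1}<\dots<y_{r+1}$ in $Y_2$. Define
\[
\et_{\sigma,\pi}=[y_0,y_1]\tp\cdots\tp[y_r,y_{r+1}]\tp[y_{r+1},y_0],\qquad
z=\sum_{\sigma,\pi}\zeta_\sigma\sgn(\pi)\,\et_{\sigma,\pi}.
\]

\begin{lem}\label{l:cycle}
The chain $z$ is a cycle of degree $n-1$, and $\norm z\leq r_1!\,r_2!\,\norm\zeta_1$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:band}(iii), $\face_l$ omits $y_l$. If $y_l$ is interior to its chain, the terms of $\face_lz$ cancel in pairs, on exchanging the two steps next to $y_l$. If $y_l$ is an end of its chain, then for fixed $\pi$ there is one vertex class whose member in $\sigma$ no longer appears in $\face_l\et_{\sigma,\pi}$. In this case $\face_lz=0$ by \eqref{eq:zeta}. The bound follows by counting permutations.
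\end{proof}

\subsection{Good tensors}
Given a tensor $\et$ over $S$, choose words for its entries and join them into a cyclic word.

\begin{dfn}
The tensor $\et$ is \emph{good} if no entry contains both types of crossing arrow, and the cyclic word has the form $u_1w_1u_2w_2$, where:
\begin{itemize}
\item[--] $u_i$ is a possibly empty word in arrows of type $ii$;
\item[--] $w_i$ begins and ends with an arrow of type $ii'$ (possibly the same one), and contains no arrow of type $i'i$.
\end{itemize}
\end{dfn}

Let $J_i$ be the set of gaps strictly inside $w_i$, and let $W_i$ be the set of gaps between $w_{i'}$ and $w_i$. Thus the gaps fall into cyclic intervals $W_1,J_1,W_2,J_2$, in this order, and $W_1,W_2$ are non-empty. Write $\et(l,l')$ for the product of the entries met in going forward from gap $l$ to gap $l'$. Choose $o\in W_{i'}$ and, using the actions on $\widehat Y_i$, define
\[
f_i(l)=\bot\cdot\et(o,l)\quad(l\in J_{i'}\cup W_i),\qquad
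g_i(l)=\et(l,o)\cdot\top\quad(l\in W_i\cup J_i).
\]

\begin{lem}\label{l:good}\
\begin{enumerate}
\item Goodness, the sets $W_i,J_i$ and the functions $f_i,g_i$ are independent of all choices. The functions take values in $Y_i$ and are non-decreasing on their intervals of definition.
\item A face $\face_l\et$ is good if and only if $\et$ is good and $\{l\}$ is neither $W_1$ nor $W_2$. The sets and functions for $\face_l\et$ are then obtained by restriction.
\end{enumerate}
\end{lem}

\begin{proof}
The requirements on the arrangement of crossing arrows, and the four sets of gaps, depend only on $\et$ by Lemma~\ref{l:band}(ii). Granted these, it remains to require that $u_{i'}$ contain no arrow of type $ii$. By the table, $f_i(l)\in Y_i$ exactly when there is no such arrow after $o$ in $u_{i'}$. Similarly, $g_i(l)\in Y_i$ exactly when there is none before $o$. So this requirement also depends only on $\et$.

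Arrows of type $i'i'$ act trivially on $\widehat Y_i$, so the choice of $o$ is immaterial. The functions are monotone because right actions move points up and left actions move them down. Part (ii) follows since we may use the same cyclic word for $\et$ and $\face_l\et$.
\end{proof}

For a coordinate $v$ of $Y_i$, consider the set of $v$th coordinates of all the values of $f_i$ and $g_i$. The \emph{spread} $\spr(\et)\in[0,\infty]$ is the largest diameter of these $r$ sets, measured in the graphs $G_v$. A monotone sequence in $G_v$ stays at one vertex or crosses a single edge. Hence, whenever $\face_l\et$ is good,
\begin{equation}\label{eq:spread}
\spr(\et)-2\leq\spr(\face_l\et)\leq\spr(\et).
\end{equation}
We call $\et$ \emph{small} if it is good and $\spr(\et)\leq R$. A face of a small tensor is either small or not good.

\subsection{Determinant cochains}
Let $\et$ be small and put $J=J_1\cup J_2$. Each gap $l\in J$ has a \emph{position} $p(l)\in Y_1\times Y_2=G_1\times\dots\times G_r$, defined by
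\[
p(l)=(g_1(l),f_2(l))\quad(l\in J_1),\qquad p(l)=(f_1(l),g_2(l))\quad(l\in J_2).
\]
Since the girth of $G_v$ exceeds $4R$, the geodesics between the vertices $p_v(l)$, $l\in J$, are unique and form a tree $\mathcal T_v$.

We regard functions on the gaps as row vectors. For an edge $e=\{a<b\}$ of $G_v$, let $F_e$ be the following row. If $e$ is not in $\mathcal T_v$ then $F_e=0$. Otherwise $F_e$ is the indicator of those $l\in J$ for which $p_v(l)$ lies on the same side of $e$ as $b$. We record two properties.
\begin{itemize}
\item[(F1)] The restriction of $F_e$ to a good face differs from that face's own row $F_e$ by a multiple of $\one_J$.
\item[(F2)] Any minor of a matrix whose rows are chosen from $\one_{W_1}$, $\one_{W_2}$, $\one_J$, $\one_{J_1}$ and the $F_e$ is $0$ or $\pm1$.
\end{itemize}
For (F1), note that if $e$ drops out of the tree then the restricted row is constant on $J$. For (F2), note that $F_e$ is non-decreasing on each of $J_1$ and $J_2$. If we list the gaps of $W_1$, then $W_2$, then $J_1$ forwards, and finally $J_2$ \emph{backwards}, the ones in each row become consecutive.

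For $\sigma=(e_1,\dots,e_r)\in\Omega$ and a small tensor $\et$ of degree $n=r+2$, define
\[
D_\sigma(\et)=\det(\one_{W_1},\one_{W_2},\one_J,F_{e_1},\dots,F_{e_r}),
\]
with the columns in their usual order $0,\dots,n$. Put $D_\sigma=0$ on all other tensors, and let
\[
D=\sum_{\sigma\in\Omega}\sgn(\zeta_\sigma)D_\sigma.
\]
Rotating a tensor permutes the columns cyclically, so $D$ is a cyclic cochain.

\begin{lem}\label{l:closed}
$\delta D$ vanishes on small tensors.
\end{lem}

\begin{proof}
Let $\et$ be small of degree $n+1$, and form the same $n+1$ rows. Deleting column $l$ leaves a matrix with determinant $D_\sigma(\face_l\et)$. This follows from (F1) if the face is good; otherwise the matrix has a zero row. Hence $\delta D_\sigma(\et)$ is the determinant obtained by adjoining a first row of ones. That row equals $\one_{W_1}+\one_{W_2}+\one_J$.
\end{proof}

We next evaluate $D$ on the filling $hz$ supplied by Theorem~\ref{t:upper}.

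\begin{lem}\label{l:value}
We have $\abs{D(hz)}=r!\,\norm\zeta_1$. Every tensor in the expansion of $hz$ on which $D$ is non-zero has spread $1$, and every good tensor in that expansion has $J_1=\emptyset$.
\end{lem}

\begin{proof}
Let $\et=\et_{\sigma,\pi}$, which has $m=r+2$ entries. The tensors in $c\Phi(\et)$ have the zero of $S$ as an entry, so are not good. The tensors in $T_{ij}(\et)$ have $w(j,m)$ and $w(m-1,m+i)$ among their entries, and one of these is the zero of $S$ unless $i\leq r_1<j$.

Suppose that $i\leq r_1<j$. By Lemma~\ref{l:band}(iii), $w(s,m+t)=[y_s,y_t]$ for $j\leq s<m$ and $0\leq t\leq i$. So each tensor in $T_{ij}(\et)$ is good, with
\[
W_1=\{O_i,\dots,O_{r_1}\},\qquad J_1=\emptyset,\qquad W_2=\{O_{r_1+1},\dots,O_j\},
\]
while $J_2$ is the lattice path. All values of $f_1,f_2,g_1,g_2$ are among the $y_l$, and the position of the gap $P_{s,t}$ is $(y_t,y_s)$.

Two gaps in the same $W_1$ or $W_2$ give equal columns. So a non-zero determinant requires $(i,j)=(r_1,r_1+1)$, and then the spread is $1$. Along each of the $\binom r{r_1}$ paths, the position moves from $(a_1,\dots,a_r)$ to $(b_1,\dots,b_r)$, one coordinate at a time. Thus $D_{\sigma'}$ vanishes for $\sigma'\neq\sigma$, and $D_\sigma$ is the sign of the order in which the coordinates move. This is $(-1)^{r_1r_2}\sgn(\pi)$ times the sign of the shuffle. All contributions to $D(hz)$ therefore have the same sign, and their total modulus is $\binom r{r_1}r_1!\,r_2!\,\norm\zeta_1$.
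\end{proof}

To exploit Lemmas~\ref{l:cycle} and~\ref{l:value}, we need a cochain whose norm is polynomial in $r$ and independent of $R$.

\begin{prop}\label{p:bounded}
There is a cyclic $(n-1)$-cochain $E$, supported on small tensors for which both $J_1$ and $J_2$ are non-empty, such that
\[
\abs{(D-\delta E)(\et)}\leq8r^2+1
\]
for every small tensor $\et$ of degree $n$.
\end{prop}

The proof occupies the next section. Only the statement will be needed afterwards.

\section{The proof of Proposition~\ref{p:bounded}}

Let $\et$ be small, with $J_1$ and $J_2$ non-empty. Each of the sets $p_v(J_1)$ and $p_v(J_2)$ is a vertex or an edge of $\mathcal T_v$. The shortest path from the first to the second will be called the $v$th \emph{bridge}. It is a geodesic of length at most $R$, and it contains all the other edges of $\mathcal T_v$. An edge $e$ lies on the bridge exactly when $F_e$ is $\one_{J_1}$ or $\one_{J_2}$. If $J_1$ or $J_2$ is empty, there are no bridges.

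The obstacle to bounding $D$ is that many edges of one bridge may complete the same $r-1$ edges to a simplex. Our correction will remove the contributions of all but the first of them. For $\sigma\in\Omega$, write $\sigma_v$ for the simplex left on deleting both vertices of $e_v$. We say that an edge $e$ of $G_v$ \emph{completes} $\sigma_v$ if $\sigma_v\cup e\in\Omega$.

\begin{lem}\label{l:sparse}\
\begin{enumerate}
\item The edges of the $v$th bridge which complete a given $\sigma_v$ are consecutive.
\item Given two distinct adjacent edges of $G_v$, there is at most one simplex of the form $\sigma_v$ which they both complete.
\end{enumerate}
\end{lem}

\begin{proof}
The bridge is an induced path in $X$. The neighbours on it of any vertex of $\sigma_v$ are consecutive, since otherwise $X$ would have an induced cycle of length between $4$ and $R+2$. Intersecting these intervals, and using the flag property, gives (i).

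In (ii), the two edges contain two distinct vertices of the same class. If these had two common neighbours in some other class, there would be an induced cycle of length $4$.
\end{proof}

Define $\lambda_{\sigma,v}(\et)$ to be $0$ unless $e_v$ lies on the $v$th bridge and is immediately preceded there by another edge which completes $\sigma_v$. In that case, let it be $1$ if $F_{e_v}=\one_{J_1}$ and $-1$ if $F_{e_v}=\one_{J_2}$. Thus
\begin{equation}\label{eq:lambda}
\lambda_{\sigma,v}(\et)\neq0\quad\Longrightarrow\quad
F_{e_v}-\lambda_{\sigma,v}(\et)\one_{J_1}\ \text{ is a multiple of }\one_J.
\end{equation}
By Lemma~\ref{l:sparse}(ii), at most $rR$ pairs $(\sigma,v)$ have $\lambda_{\sigma,v}(\et)\neq0$.

We also need a substitute for $F_e$ which restricts exactly to faces. For $e=\{a<b\}$ in $G_v$, put
\[
\xi_e(u)=\max\big(0,\ 1-\operatorname{dist}(u,b)/R'\big),
\]
where distance is measured in $G_v$ with the edge $e$ removed. Then $\xi_e(a)=0$ by the bound on the girth, and $\xi_e(b)=1$. Across any other edge, $\xi_e$ changes by at most $1/R'$. Let $\Xi_e$ be the row which equals $\xi_e(p_v(l))$ at $l\in J$ and is zero elsewhere. It follows that
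\begin{equation}\label{eq:slow}
F_e-\Xi_e\ \text{ varies by at most $1/R'$ on each of $J_1$ and $J_2$.}
\end{equation}

Let $v^+$ denote $v+1$ modulo $r$. For a small tensor, let $M_{\sigma,v}$ be the matrix with the $r+2$ rows
\[
\one_{W_1},\quad\one_{W_2},\quad\one_J,\quad\one_{J_1},\quad F_{e_u}\ \ (u\neq v,v^+).
\]
In degree $n-1$ this matrix is square, and we define
\[
E_{\sigma,v}(\et)=\epsilon_v\Big(\sum_l\Xi_{e_{v^+}}(l)\Big)\det M_{\sigma,v},
\]
with a sign $\epsilon_v$ to be fixed shortly. On tensors which are not small, we set $E_{\sigma,v}$ and $\lambda_{\sigma,v}$ equal to $0$. The cochain $E_{\sigma,v}$ is cyclic, and it vanishes if $J_1$ or $J_2$ is empty. Since $\abs J\leq r$ in this degree, (F2) gives $\norm{E_{\sigma,v}}\leq r$. We shall show that
\[
E=\sum_{\sigma,v}\sgn(\zeta_\sigma)\,\lambda_{\sigma,v}E_{\sigma,v}
\]
satisfies the proposition. It is cyclic because the weights $\lambda_{\sigma,v}$ are unchanged by rotation, and it has the required support.

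From now on $\et$ is small of degree $n$. Write $\Xi=\Xi_{e_{v^+}}$, and let $M^l$ be $M_{\sigma,v}$ with column $l$ deleted. As in Lemma~\ref{l:closed}, $\sum_l(-1)^l\det M^l=0$. Therefore
\[
\delta E_{\sigma,v}(\et)=\epsilon_v\sum_l(-1)^l\Big(\sum_{l'}\Xi(l')-\Xi(l)\Big)\det M^l
=-\epsilon_v\det(\Xi,M_{\sigma,v}).
\]
We choose $\epsilon_v$ so that \emph{$\delta E_{\sigma,v}(\et)$ is the determinant obtained from $D_\sigma(\et)$ on replacing $F_{e_v}$ by $\one_{J_1}$ and $F_{e_{v^+}}$ by $\Xi_{e_{v^+}}$.}

By the triangle inequality, $\abs{(D-\delta E)(\et)}\leq\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&=\sum_{\sigma\in\Omega_0}\abs{D_\sigma(\et)},\\
\Sigma_2&=\sum_{\sigma\notin\Omega_0}\Big|D_\sigma(\et)-\sum_v\lambda_{\sigma,v}(\et)\,\delta E_{\sigma,v}(\et)\Big|,\\
\Sigma_3&=\sum_{l,\sigma,v}\abs{\lambda_{\sigma,v}(\face_l\et)-\lambda_{\sigma,v}(\et)}\,\abs{E_{\sigma,v}(\face_l\et)}.
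\end{align*}
Here $\Omega_0$ is the set of $\sigma$ such that $\lambda_{\sigma,v}(\et)=0$ for all $v$. We estimate the three sums in turn.

\begin{lem}
$\Sigma_1\leq4r^2$.
\end{lem}

\begin{proof}
By (F2) it suffices to count the $\sigma\in\Omega_0$ with $D_\sigma(\et)\neq0$. Let $U$ be the set of all coordinates of all positions. Then $\abs U\leq4r<2R'$, so no subset of $U$ induces a cycle of length at least $4$.

If $D_\sigma(\et)\neq0$, each $e_v$ lies in $\mathcal T_v$, so it is either contained in $U$ or on a bridge. At most one of them is on a bridge, since the rows of two such edges and $\one_J$ would be linearly dependent.

If none is, then $\sigma$ is a maximal clique of $U$, and there are at most $4r$ possibilities. If $e_v$ is on a bridge, then $\sigma_v$ is a maximal clique of $U\setminus(A_v\cup B_v)$, and there are at most $4(r-1)$ possibilities for it. Since $\lambda_{\sigma,v}(\et)=0$, Lemma~\ref{l:sparse}(i) forces $e_v$ to be the first edge of the bridge which completes $\sigma_v$. The total is at most $4r+4r(r-1)=4r^2$.
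\end{proof}

\begin{lem}
$\Sigma_2\leq1$.
\end{lem}

\begin{proof}
Suppose that $\lambda_{\sigma,v}(\et)\neq0$. By \eqref{eq:lambda}, the difference $D_\sigma(\et)-\lambda_{\sigma,v}(\et)\delta E_{\sigma,v}(\et)$ equals $\pm\det(F_{e_{v^+}}-\Xi_{e_{v^+}},M_{\sigma,v})$. Subtract suitable multiples of $\one_J$ and $\one_{J_1}$ from the first row. By \eqref{eq:slow}, we can make all its entries at most $1/R'$ in modulus. This row is supported on $J$, and $\abs J\leq r+1$. Expanding along it and using (F2), we get
\[
\abs{D_\sigma(\et)-\lambda_{\sigma,v}(\et)\,\delta E_{\sigma,v}(\et)}\leq(r+1)/R'.
\]
If $\lambda_{\sigma,v}(\et)\neq0$ for more than one $v$, then $D_\sigma(\et)=0$, as noted in the previous proof. So in all cases the term of $\Sigma_2$ indexed by $\sigma$ is at most $(r+1)/R'$ times the number of such $v$. There are at most $rR$ pairs $(\sigma,v)$ altogether, and $rR(r+1)=R'$.
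\end{proof}

\begin{lem}
$\Sigma_3\leq4r^2$.
\end{lem}

\begin{proof}
Only good faces with both $J_1$ and $J_2$ non-empty contribute. By monotonicity, the sets $p_v(J_i)$ are unchanged unless $l$ is the first or last gap of $J_1$ or $J_2$. This leaves at most four values of $l$.

For such an $l$ and each $v$, at most one of the two sets changes, and it shrinks from an edge to a vertex. So the $v$th bridge is either unchanged or extended by one edge at an end, and the signs attached to its old edges remain the same. There is at most one new pair of consecutive edges. By Lemma~\ref{l:sparse}(ii), at most one $\lambda_{\sigma,v}$ changes, and it changes from $0$ to $\pm1$. Since $\norm{E_{\sigma,v}}\leq r$, the sum is at most $4\cdot r\cdot r$.
\end{proof}

Adding the three estimates proves Proposition~\ref{p:bounded}.\hfill$\Box$

\section{Putting the estimates together}

It remains to turn $D-\delta E$, which we control only on small tensors, into a cocycle.

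\begin{thm}\label{t:lower}
Let $n\geq4$. There are a finite band $S$ with zero, and a non-zero cyclic $n$-coboundary $\psi$ on $\ell^1(S)$, such that every primitive $\chi$ of $\psi$, cyclic or not, satisfies
\[
\norm\chi\ \geq\ \frac1{9(n-2)^2}\binom{n-2}{\lfloor n/2\rfloor-1}\norm\psi\ \geq\ \frac{2^n}{51\,n^{5/2}}\norm\psi.
\]
\end{thm}

\begin{proof}
Take the band of Section~\ref{s:example}. The constants implied by $O(\cdot)$ will depend only on $n$. For good $\et$ put
\[
\varphi(\et)=\max\big(0,\ 1-(\spr(\et)+2)/R\big),
\]
and put $\varphi(\et)=0$ otherwise. The pointwise product $\psi_0=\varphi\cdot(D-\delta E)$ is cyclic, and $\norm{\psi_0}\leq8r^2+1$ by Proposition~\ref{p:bounded}.

Let $\et$ have degree $n+1$. If $\psi_0$ is non-zero on some face of $\et$, then $\et$ is small, by Lemma~\ref{l:good}(ii) and \eqref{eq:spread}. The cochain $D-\delta E$ vanishes on tensors which are not good, and its coboundary vanishes at $\et$ by Lemma~\ref{l:closed}. Hence
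\[
\delta\psi_0(\et)=\sum_{l\,:\,\face_l\et\text{ good}}(-1)^l\big(\varphi(\face_l\et)-\varphi(\et)\big)(D-\delta E)(\face_l\et).
\]
By \eqref{eq:spread}, it follows that $\norm{\delta\psi_0}=O(1/R)$.

No tensor $x\tp\cdots\tp x$ is good, so $\psi_0$ and $\delta\psi_0$ vanish on all such tensors. Theorem~\ref{t:cyclic}, whose bound does not depend on the band, gives a cyclic cochain $\eta$ with $\delta\eta=\delta\psi_0$ and $\norm\eta=O(1/R)$. Applying the same theorem to the cocycle $\psi_0-\eta$, we find a trace $\tau$ with $\norm\tau\leq\norm\eta$ such that
\[
\psi=\psi_0-\eta-\tau^{(n)}
\]
is a cyclic coboundary. Thus $\norm{\psi-\psi_0}=O(1/R)$.

By Lemma~\ref{l:value} and the condition on the support of $E$, the cochain $\delta E$ vanishes on every tensor in the expansion of $hz$. The same lemma then gives $\abs{\psi_0(hz)}=(1-3/R)\,r!\,\norm\zeta_1$.

Now suppose that $\delta\chi=\psi$. Since $dhz=z$, we have $\chi(z)=\psi(hz)$. By Lemma~\ref{l:cycle} and the bound on $h$,
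\[
\norm\chi\geq\binom r{r_1}-O(1/R),\qquad\text{while}\qquad\norm\psi\leq8r^2+1+O(1/R).
\]
In particular $\psi\neq0$ for large $R$. Since $8r^2+1<9r^2$, the first inequality of the theorem holds once $R$ is large enough. The second follows from $\binom r{\lfloor r/2\rfloor}\geq2^r/\sqrt{2r+2}$.
\end{proof}

Combining this with Theorem~\ref{t:upper} gives the result announced in the introduction.

\begin{cor}\label{c:main}
For every $n\geq4$,
\[
\frac{2^n}{51\,n^{5/2}}\ \leq\ \sup_{S\text{ a band}}\kappa_n(S)\ \leq\ 3\cdot2^{n-1}-1.
\]
Moreover, a single countable band $S$ satisfies the lower bound for all $n\geq4$, so that $\kappa_n(S)^{1/n}\to2$.
\end{cor}

\begin{proof}
Only the last statement needs proof. Let $S^{(n)}$ be the band of Theorem~\ref{t:lower}. Form the union $S$ of these bands with their zeros identified, declaring products of elements from different ones to be zero. Each $S^{(n)}$ is a retract of $S$. Pulling back cocycles and restricting primitives shows that $\kappa_n(S)\geq\kappa_n(S^{(n)})$.
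\end{proof}

\section{Conclusion}

The simplicial cobounding constants of band algebras have exponential growth rate exactly $2$ in the worst case, and this rate is achieved by a formula with coefficients $\pm1$. The formula uses neither cyclic cohomology nor the Connes--Tzygan sequence. Theorem~\ref{t:lower} shows that no formula with bounded coefficients and polynomially many terms can work for all bands.

Three questions are not settled here. We have not determined the polynomial factor in Corollary~\ref{c:main}. For cyclic primitives, we have only placed the exponential rate between $2$ and $4$. Finally, although the upper bounds apply to semilattices, the bands of Section~\ref{s:example} are non-commutative. The proof of Lemma~\ref{l:good} depends on this, since an element must record what occurs before its first crossing arrow and after its last. It would be interesting to know whether the constants for semilattices grow more slowly.

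\end{document}
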